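\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\FPP}{\mathsf{FP}^{\mathsf{PSPACE}}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\size}[1]{\lvert #1\rvert}

\title{The Complexity of Commutative Semigroups\\ with Three Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the word problem for commutative semigroups, with the presentation given as input and exponents written in binary, is $\PSPACE$-complete for three generators. The previous hardness result, from 1985, required six. Hardness holds even for length-preserving relations, for which two generators admit a polynomial-time algorithm. It extends to membership in binomial ideals in three variables, to reachability in three-dimensional bidirected vector addition systems, and to deciding whether a piece with a symmetric set of moves can travel between two points of a triangular board.
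\end{abstract}

\section{Introduction}

\emph{Commutative semigroups} are presented by a set of generators and a list of relations such as $x^5y^2=xz^6$. A word is a monomial in the generators, and a relation allows either of its sides, when it divides a word, to be replaced by the other side. The \emph{word problem} asks whether two given words can be transformed into each other by a given list of relations. It is the same problem as reachability in Petri nets whose transitions can all be undone~\cite{CLM}, and as membership of a difference of monomials in an ideal generated by such differences~\cite{MM,ES}. It also arises in statistics, when one asks whether a set of moves connects two tables with the same margins~\cite{DS}. Mayr and Meyer proved that it is complete for exponential space~\cite{MM}, a result that underlies the standard lower bounds for computing with polynomial ideals.

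The presentations of Mayr and Meyer have unboundedly many generators. When the number $k$ of generators is fixed, the problem can be solved in polynomial time for exponents in unary, and in polynomial space for exponents in binary. Huynh studied the binary case in 1985~\cite{Huynh}. He gave a polynomial-time algorithm for $k=1$, and showed that for $k\ge 6$ the problem is complete for symmetric linear space, and hence $\PSPACE$-complete. This left the complexity undetermined for $2\le k\le5$, and we know of no published work that has narrowed the gap.

The small cases have a geometric form when the relations are \emph{homogeneous}, meaning that they preserve the length of a word. With two generators, the words of a given length form an interval of integers, and each relation glues one subinterval to another by a translation. The classes of such a gluing can be exponentially large, but an algorithm of Agol, Hass, and Thurston counts them in polynomial time~\cite{AHT}. With three generators, the words form a triangle, and each relation glues together two smaller triangles that point in the same direction as the large one. It is not evident how to compute with these gluings. A relation can check that an exponent is large but not that it is small, and the usual remedy of storing each number together with its complement costs two generators per number. With only three, the low-order bits of a number appear to be hidden behind its high-order bits. Nor can we simply guess them and check the guess later: since all steps can be undone, a wrong guess can be carried forward and then retracted along a different route. This suggests the following question.

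\begin{quotation}
\noindent
Does the polynomial-time solvability of the homogeneous word problem extend from intervals to triangles, or are three generators already enough to simulate polynomial space?
\end{quotation}

We show that three are enough. The main step is a construction that reads an arbitrary bit of a number without changing it. It rests on an identity that expresses a threshold test on three numbers by six threshold tests at a scale three times as coarse. Two applications give $36$ tests at a scale nine times as coarse, and these can all be performed by one shared subroutine, because $36$ triangles fit into a triangle only eight times as large. The ratio $8/9$ makes the recursion terminate after logarithmically many rounds.

\subsection{New results}

All numbers in the inputs to our problems are written in binary.
\begin{itemize}
\item We construct a system of $O(\log t)$ reversible rules on three counters that tests whether their sum has reached $t$, and leaves them unchanged (Theorem~\ref{thm:gate}). A direct test of this condition takes $\binom{t+2}{2}$ rules.
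\item We prove that the word problem is $\PSPACE$-complete for every fixed $k\ge3$, even for homogeneous presentations (Theorem~\ref{thm:word}). This settles the cases $k=3,4,5$. For homogeneous presentations it completes the classification, as the cases $k\le2$ are polynomial (Observation~\ref{obs:two}). Finding the lexicographic normal form of a word in a homogeneous three-generator presentation is $\FPP$-complete (Theorem~\ref{thm:normal}).
\item We prove that it is $\PSPACE$-complete to decide whether two lattice points of a triangle are connected by steps from a given set, even when this set is closed under negation and under all symmetries of the triangle (Theorem~\ref{thm:walk}). Reachability in bidirected vector addition systems is therefore $\PSPACE$-complete in every fixed dimension $k\ge3$, with or without states (Corollary~\ref{cor:all}).
\item We find homogeneous ideals in three variables, generated by $m$ binomials, that have $2^{\Omega(m)}$ minimal syzygies (Theorem~\ref{thm:syz}). For ideals in two variables, and for monomial ideals in three, the number is $O(m)$.
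\end{itemize}

Our reductions have polynomial but not linear size, so they do not transfer Huynh's finer statement about symmetric linear space to three generators. We do not treat inhomogeneous presentations with two generators.

\subsection{Related work}

For systems whose steps cannot be undone, hardness begins in a lower dimension. Fearnley and Jurdzi\'nski proved that reachability is $\PSPACE$-complete for automata with one bounded counter~\cite{FJ}, and Chen et al.\ recently removed the states from this result~\cite{Chen}. Kami\'nski and Lasota proved $\PSPACE$-hardness for three-dimensional vector addition systems whose steps are closed under permutations of the coordinates~\cite{KL}, by a reduction from the problem of Fearnley and Jurdzi\'nski. These results depend on the direction of the steps: once every step is given an inverse, one bounded counter becomes an instance of the interval gluing problem, and is solvable in polynomial time. Ganardi et al.\ survey other settings in which adding inverses lowers the complexity of reachability~\cite{Ganardi}. Theorem~\ref{thm:walk} strengthens the hardness result of Kami\'nski and Lasota by requiring, in addition, that the steps have inverses and preserve the sum of the coordinates.

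Several of our tools are standard. Lewis and Papadimitriou observed that a deterministic computation gives the same answer when its steps are made undirected~\cite{LP}. Sharing one subroutine among several callers, to keep a recursive construction small, is central to the proof of Mayr and Meyer~\cite{MM}. They record the caller in additional generators, which are not available to us. The encoding of states by incomparable vectors goes back to Hopcroft and Pansiot~\cite{HP}. Kami\'nski and Lasota place such vectors in the high-order digits of existing counters, and use coordinates of different magnitudes to disable permuted copies of a step~\cite{KL}; we adapt both ideas in Lemmas~\ref{lem:states} and~\ref{lem:unshare}. Our result on normal forms uses Eppstein's theorem that iterating a reversible circuit is $\FPP$-complete~\cite{Eppstein}. To our knowledge, the threshold construction of Section~\ref{sec:gates} is new.

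\section{Presentations, ideals, and states}

Let $\N=\{0,1,2,\dots\}$. We identify a word with its vector of exponents, and write $e_i$ for the $i$th unit vector. Inequalities, floors, and remainders of vectors are taken coordinatewise. The \emph{degree} $\size{p}$ of a vector $p$ is the sum of its coordinates, and
\[
\Delta_n=\{p\in\N^3 : \size{p}=n\}
\]
is a triangle of $\binom{n+2}{2}$ lattice points.

\begin{definition}
A \emph{presentation} with $k$ generators is a finite list of \emph{relations} $u\lra v$, where $u$ and $v$ are nonzero vectors in $\N^k$. It defines an undirected graph on $\N^k$, with an edge between $u+w$ and $v+w$ for every relation $u\lra v$ and every $w\in\N^k$. The connected components of this graph are its \emph{classes}. The \emph{word problem} asks, given a presentation and two nonzero vectors, whether they belong to the same class. A presentation is \emph{homogeneous} if $\size{u}=\size{v}$ in every relation.
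\end{definition}

We begin with three known facts. For a field $\F$, the \emph{ideal of a presentation} is the ideal of $\F[X_1,\dots,X_k]$ generated by the differences $X^u-X^v$ of the two sides of its relations.

\begin{observation}
\label{obs:ideal}
A polynomial belongs to the ideal of a presentation if and only if its coefficients sum to zero over every class. In particular, $X^p-X^{p'}$ belongs to the ideal if and only if $p$ and $p'$ are in the same class.
\end{observation}

\begin{proof}
As a vector space, the ideal is spanned by the differences $X^{u+w}-X^{v+w}$ of the endpoints of edges. In any graph, these differences span the finitely supported functions that sum to zero on each component.
\end{proof}

\begin{observation}
\label{obs:upper}
For every fixed $k$, the word problem with $k$ generators is in $\PSPACE$.
\end{observation}

\begin{proof}
We use Hermann's bound, in the form proved in the appendix of~\cite{MM}: if $g$ belongs to the ideal of $\mathbb{Q}[X_1,\dots,X_k]$ generated by $f_1,\dots,f_m$, of degrees at most $d$, then $g=\sum h_if_i$ with $\deg h_i\le\deg g+(md)^{2^k}$. Take $g=X^p-X^{p'}$. If $p$ and $p'$ are in the same class, then $g$ is a linear combination of edge differences whose endpoints have degree at most $\deg g+(md)^{2^k}+d$, so $p$ and $p'$ are connected through vectors of at most this degree. For fixed $k$ these vectors have polynomially many bits. A path can be guessed one vertex at a time, and Savitch's theorem~\cite{Savitch} removes the nondeterminism.
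\end{proof}

\begin{observation}
\label{obs:two}
The word problem for homogeneous presentations with at most two generators is solvable in polynomial time.
\end{observation}

\begin{proof}
By adding an unused generator we may assume that there are two. Identify each word of degree $n$ with its first coordinate. A relation $u\lra v$ then pairs the intervals $[u_1,n-u_2]$ and $[v_1,n-v_2]$ by a translation. The orbits of $m$ pairings of subintervals of $[0,n]$ can be counted in time polynomial in $m$ and $\log n$~\cite{AHT}. Two points are in the same orbit exactly when pairing them with each other does not change this count.
\end{proof}

Our constructions are easier to describe with a finite set of states in addition to the three generators.

\begin{definition}
A \emph{system} consists of a finite set of \emph{states}, an integer \emph{weight} $h(q)$ for each state $q$, and a finite list of \emph{rules} $(q,u)\lra(q',v)$, where $u,v\in\N^3$ and
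\[
h(q)+\size{u}=h(q')+\size{v}.
\]
A \emph{configuration} is a pair $(q,p)$ of a state and a vector $p\in\N^3$, and its \emph{level} is $h(q)+\size{p}$. Each rule gives an undirected edge between $(q,u+w)$ and $(q',v+w)$, for every $w\in\N^3$.
\end{definition}

Connected configurations have the same level. Adding a constant to all weights does not change the edges, so we may assume when convenient that the weights are non-negative. On configurations of bounded level, the states add no power.

\begin{lemma}
\label{lem:states}
Consider a system with non-negative weights and states $0,1,\dots,r$, where $r\ge1$. Let $L$ be a positive integer, and let $w_q=\bigl(qL,(r-q)L,h(q)\bigr)$. Form a presentation with a relation $w_q+u\lra w_{q'}+v$ for each rule $(q,u)\lra(q',v)$. This presentation is homogeneous, and the map $(q,p)\mapsto w_q+p$ is an isomorphism from the graph of configurations of level less than $L$ onto a union of its classes.
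\end{lemma}

\begin{proof}
The degree of $w_q+p$ is $rL$ plus the level of $(q,p)$, so the presentation is homogeneous. Let $(q,p)$ have level less than $L$, so that every coordinate of $p$ is less than $L$. If $w_q+p\ge w_{q'}+u$ for some state $q'$ and some $u\in\N^3$, then the first coordinate shows that $q\ge q'$ and the second shows that $q\le q'$. Hence $q=q'$ and $p\ge u$. This proves that the map is injective, and that the edges at $w_q+p$ are exactly the images of the edges at $(q,p)$.
\end{proof}

\section{Threshold gates}
\label{sec:gates}

The following gadget lets a vector pass between two states exactly when its degree has reached a threshold. It is essential that the vector cannot emerge changed, even after a walk that wanders back and forth inside the gadget.

\begin{definition}
An \emph{$(m,t)$-gate} is a system with $2m$ distinct states $s_1,f_1,\dots,s_m,f_m$ of equal weight, its \emph{terminals}, that has the following properties for every $j$ and every $p\in\N^3$. A \emph{terminal configuration} is one whose state is a terminal.
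\begin{itemize}
\item If $\size{p}=t$, then $(s_j,p)$ and $(f_j,p)$ are connected, and their component contains no other terminal configuration.
\item If $\size{p}<t$, then each of $(s_j,p)$ and $(f_j,p)$ is the only terminal configuration in its component.
\end{itemize}
We call each pair $(s_j,f_j)$ a \emph{channel}. Nothing is required when $\size{p}>t$.
\end{definition}

For instance, two states $s$ and $f$, with a rule $(s,u)\lra(f,u)$ for each $u\in\Delta_t$, form a $(1,t)$-gate. We call it the \emph{direct gate}. Our goal in this section is to replace its $\binom{t+2}{2}$ rules by $O(\log t)$.

\subsection{Changing the scale}

To \emph{scale} a system by a positive integer $M$ is to multiply all of its weights, and all vectors in its rules, by $M$.

\begin{observation}
\label{obs:scale}
Scale an $(m,t)$-gate by $M$, and suppose that $\size{\floor{p/M}}\le t$. Then $(s_j,p)$ and $(f_j,p)$ are connected to no terminal configurations other than these two, and they are connected to each other if and only if $\size{\floor{p/M}}=t$.
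\end{observation}

\begin{proof}
We have $p\ge Mu$ if and only if $\floor{p/M}\ge u$. Therefore each step of the scaled system preserves $p\bmod M$, and acts on $\floor{p/M}$ as a step of the original system.
\end{proof}

A scaled gate cannot see remainders directly. However, it can learn about them if we first add an offset and let it detect the carries. The next lemma shows that six offsets are enough to recover an exact threshold from a gate scaled by three.

\begin{lemma}
\label{lem:six}
Let $t\ge0$, let $t'=\lceil t/3\rceil+1$, and let $d=3t'+1-t$, so that $d\in\{4,5,6\}$. For $i\in\{0,1\}$, let $A_i$ consist of the three vectors $(d-b-c,b,c)\in\Delta_d$ with $b,c\in\{0,1,2\}$ and $b-c\equiv i\pmod 3$. Suppose that $p\in\N^3$ and $\size{p}\le t$. Then
\[
\size{\floor{(p+a)/3}}\le t'\qquad\text{for every } a\in A_0\cup A_1.
\]
Moreover, $\size{p}=t$ if and only if each of $A_0$ and $A_1$ contains a vector $a$ for which equality holds.
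\end{lemma}

\begin{proof}
Consider all nine vectors $a=(d-b-c,b,c)$ with $b,c\in\{0,1,2\}$, and let $\rho=(p+a)\bmod3$. Then
\[
3\,\size{\floor{(p+a)/3}}+\size{\rho}=\size{p}+d=3t'+1-(t-\size{p}).
\]
This gives the inequality, and shows that equality holds exactly when $\size{\rho}=1-(t-\size{p})$. As $a$ varies, $\rho$ runs once through the nine vectors in $\{0,1,2\}^3$ whose degree is congruent to $\size{p}+d$ modulo three.

If $\size{p}\le t-2$, equality never holds. If $\size{p}=t-1$, it holds only for the single $a$ with $\rho=0$, and this $a$ cannot belong to both $A_0$ and $A_1$. If $\size{p}=t$, it holds for the three vectors $a$ with $\rho=e_1$, $e_2$, or $e_3$. For these, $\rho_2-\rho_3$ takes the values $0$, $1$, and $-1$. Since $b-c\equiv(\rho_2-\rho_3)-(p_2-p_3)\pmod3$, one of the three lies in $A_0$ and another lies in $A_1$.
\end{proof}

The condition in this lemma is a conjunction of two disjunctions. We implement it by connecting channels in series and in parallel.

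\begin{lemma}
\label{lem:refine}
Let $t'=\lceil t/3\rceil+1$. A $(6m,t')$-gate can be converted into an $(m,t)$-gate by scaling it by three and adding $3m$ states and $12m$ rules.
\end{lemma}

\begin{proof}
Take $d$, $A_0$, and $A_1$ from Lemma~\ref{lem:six}. Index the channels of the scaled gate as $(s_{j,a},f_{j,a})$, for $1\le j\le m$ and $a\in A_0\cup A_1$. For each $j$ add states $r_{j,0}$, $r_{j,1}$, and $r_{j,2}$, whose weight exceeds that of the old terminals by $d$. For $i\in\{0,1\}$ and $a\in A_i$, add the rules
\[
(r_{j,i},0)\lra(s_{j,a},a)\qquad\text{and}\qquad(r_{j,i+1},0)\lra(f_{j,a},a).
\]
The channels of the new gate are the pairs $(r_{j,0},r_{j,2})$.

Let $\size{p}\le t$. A walk that leaves a configuration $(r_{j,i},p)$ enters the scaled gate at a terminal of some channel $(s_{j,a},f_{j,a})$, with vector $p+a$. By Lemma~\ref{lem:six}, Observation~\ref{obs:scale} applies. The walk can therefore leave the scaled gate only from a terminal of the same channel, with the same vector $p+a$. Each old terminal occurs in just one new rule, so the walk arrives at one of $(r_{j,0},p)$, $(r_{j,1},p)$, and $(r_{j,2},p)$. It can cross the channel exactly when $\size{\floor{(p+a)/3}}=t'$. Thus $(r_{j,0},p)$ and $(r_{j,2},p)$ are connected exactly when this equality holds for some $a\in A_0$ and for some $a\in A_1$. By Lemma~\ref{lem:six}, this happens exactly when $\size{p}=t$.
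\end{proof}

\subsection{Sharing a gate}

Building each channel separately would make the recursion of Lemma~\ref{lem:refine} use about $t^{\log_36}$ rules. To do better, we send all channels through one gate with a larger threshold, giving each its own part of a larger triangle (Figure~\ref{fig:pack}). The position of a vector in this triangle then records the channel to which it must return.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \j in {0,...,7}{
  \pgfmathtruncatemacro{\imax}{7-\j}
  \foreach \i in {0,...,\imax}{
    \fill[blue!30] (\i+0.5*\j,0.866*\j) -- ++(1,0) -- ++(-0.5,0.866) -- cycle;
  }
}
\draw (0,0) -- (8,0) -- (4,6.928) -- cycle;
\end{tikzpicture}
\caption{The $36$ triangles $(t+1)b+\Delta_t$, for $b\in\Delta_7$, are disjoint subsets of $\Delta_{8t+7}$.}
\label{fig:pack}
\end{figure}

\begin{lemma}
\label{lem:share}
A $(1,8t+7)$-gate can be converted into a $(36,t)$-gate by adding $72$ states and $72$ rules.
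\end{lemma}

\begin{proof}
Let $s$ and $f$ be the terminals of the given gate. For each of the $36$ vectors $b\in\Delta_7$, add two terminals $s_b$ and $f_b$, of weight $h(s)+7(t+1)$, and the rules
\[
(s_b,0)\lra\bigl(s,(t+1)b\bigr)\qquad\text{and}\qquad(f_b,0)\lra\bigl(f,(t+1)b\bigr).
\]
Let $\size{p}\le t$ and $P=p+(t+1)b$. The only edge at $(s_b,p)$ leads to $(s,P)$, and the only edge at $(f_b,p)$ leads to $(f,P)$. We have $\size{P}\le 8t+7$, with equality exactly when $\size{p}=t$. Within the given gate, therefore, $(s,P)$ and $(f,P)$ are connected to no other terminal configurations, and they are connected to each other exactly when $\size{p}=t$.

It remains to see which new rules apply to these two configurations. The rules for $b'$ apply when $P\ge(t+1)b'$. Every coordinate of $p$ is at most $t$, so this is equivalent to $b\ge b'$. As $b$ and $b'$ have the same degree, it forces $b'=b$.
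\end{proof}

The same packing, used after one application of Lemma~\ref{lem:refine}, would gain nothing: six triangles need a triangle three times as large, which cancels the change of scale. After two applications there is room to spare.

\begin{theorem}
\label{thm:gate}
For every $t\ge0$ there is a $(1,t)$-gate with $O(\log(t+2))$ states and rules, in which every number has $O(\log(t+2))$ bits. It can be constructed in time polynomial in $\log(t+2)$.
\end{theorem}

\begin{proof}
If $t\le223$, use the direct gate, which has bounded size. Otherwise, let
\[
t'=\lceil t/3\rceil+1,\qquad t''=\lceil t'/3\rceil+1,\qquad T=8t''+7.
\]
Recursively construct a $(1,T)$-gate. Convert it into a $(36,t'')$-gate by Lemma~\ref{lem:share}, and then into a $(6,t')$-gate and a $(1,t)$-gate by two applications of Lemma~\ref{lem:refine}.

We have $t'\le(t+5)/3$ and $t''\le(t+20)/9$. Hence $T\le(8t+223)/9$, or equivalently
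\[
T-223\le\tfrac89\,(t-223).
\]
The recursion therefore reaches the base case after $O(\log t)$ rounds. Each round adds a constant number of states and rules, and increases the largest number in the gate from $B$ to at most $9B+O(t)$. The bounds follow.
\end{proof}

\section{Completeness}

\subsection{Reading the bits of a counter}

We use gates to simulate a machine that has unrestricted access to the bits of its counter.

\begin{definition}
A \emph{bit-testing machine} consists of a length $\ell\ge1$, given in unary, a finite set of states, and a list of instructions. An \emph{instruction} specifies states $q$ and $q'$, an integer $\delta$, and a list of \emph{tests} of the form ``bit $j$ equals $\beta$'', where $0\le j<\ell$ and bit $0$ is least significant. The machine defines an undirected graph on the pairs $(q,c)$ with $0\le c<2^\ell$. An instruction joins $(q,c)$ to $(q',c+\delta)$ whenever $c$ passes all of its tests and $c+\delta$ is in range.
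\end{definition}

We represent the counter value $c$ by the vector $\hat c=(c,\,2^\ell-1-c,\,0)$. The third coordinate will be nonzero only inside the gates.

\begin{lemma}
\label{lem:machine}
Given a bit-testing machine, we can construct in polynomial time a system whose states include those of the machine, with the following property. For every vertex $(q,c)$ of the machine, the configurations that are connected to $(q,\hat c)$ and whose state is a state of the machine are exactly the configurations $(q',\hat c')$ for which $(q',c')$ is connected to $(q,c)$.
\end{lemma}

\begin{proof}
Give the states of the machine weight zero. For an instruction from $q$ to $q'$ with $r$ tests, let $q_0=q$ and add new states $q_1,\dots,q_r$ of weight zero.

Suppose that its $i$th test is ``bit $j$ equals $\beta$''. Let $M=2^{j+1}$ and $t=2^{\ell-j-1}$. Let $a=2^je_1$ if $\beta=1$, and let $a=2^je_2$ if $\beta=0$. Take a new copy of the $(1,t)$-gate of Theorem~\ref{thm:gate}, scale it by $M$, and shift its weights so that its terminals $s$ and $f$ have weight $-2^j$. Attach it by the rules
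\[
(q_{i-1},0)\lra(s,a)\qquad\text{and}\qquad(q_i,0)\lra(f,a).
\]
The first two coordinates of $\hat c$ are bitwise complements, so $\size{\floor{\hat c/M}}=t-1$. Adding $a$ increases this quantity by one if the coordinate that receives $2^j$ has a one in bit $j$, and leaves it unchanged otherwise. Thus $\size{\floor{(\hat c+a)/M}}$ equals $t$ if $c$ passes the test, and $t-1$ if it fails. By Observation~\ref{obs:scale}, this gate connects $(q_{i-1},\hat c)$ to $(q_i,\hat c)$ exactly when $c$ passes, and it connects these two configurations to nothing else outside the gate.

To complete the instruction, let $\delta^+=\max(\delta,0)$ and $\delta^-=\max(-\delta,0)$, and add the rule
\[
\bigl(q_r,(\delta^-,\delta^+,0)\bigr)\lra\bigl(q',(\delta^+,\delta^-,0)\bigr).
\]
On vectors that represent counter values, it joins the representation of $c$ in state $q_r$ to that of $c+\delta$ in state $q'$, whenever both values are in range.

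A walk from $(q,\hat c)$ therefore has a vector representing a counter value whenever it is outside the gates. For each instruction and each value $c$, the configurations $(q_1,\hat c),\dots,(q_r,\hat c)$ form a chain with no side connections. If the instruction gives an edge from $(q,c)$, this chain links the representations of its two endpoints. Otherwise the chain is broken, and links no two configurations in states of the machine.
\end{proof}

\subsection{The word problem}

\begin{theorem}
\label{thm:word}
For every fixed $k\ge3$, the word problem for commutative semigroups with $k$ generators is $\PSPACE$-complete, even for homogeneous presentations.
\end{theorem}

\begin{proof}
Membership is Observation~\ref{obs:upper}. For hardness it suffices to take $k=3$. By Lemmas~\ref{lem:machine} and~\ref{lem:states}, with $L$ larger than the level of the configurations $(q,\hat c)$, we need only show that connectivity in bit-testing machines is $\PSPACE$-hard.

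Any language in $\PSPACE$ is accepted by a deterministic one-tape Turing machine that stays within a polynomial number of cells, moves its head at every step, and accepts by reaching one fixed configuration that has no successor. Encode a configuration of this machine as a binary number, with one block of bits per cell. Each block records the symbol in its cell and, if the head is there, the state. A step replaces two adjacent blocks, one of which contains the head, by two other blocks, one of which contains the head. Form a bit-testing machine with one state, and with an instruction for each position and each such replacement. The instruction tests all bits of the two old blocks, and adds the number that changes them into the new blocks.

Following an instruction from the encoding of a configuration leads to the encoding of its successor. Following it backwards leads to the encoding of a predecessor. Since the Turing machine is deterministic, and the accepting configuration has no successor, a configuration eventually accepts if and only if its successor does. Thus, as in~\cite{LP}, the initial configuration is connected to the accepting one if and only if the input is accepted.
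\end{proof}

The same construction shows that the Agol--Hass--Thurston algorithm has no polynomial-time analogue for triangles, unless $\mathsf{P}=\PSPACE$. If we could count the classes in $\Delta_n$, we could solve the word problem by the argument of Observation~\ref{obs:two}. By Observation~\ref{obs:ideal}, this count is also the value at $n$ of the Hilbert function of the quotient by the ideal of the presentation.

\subsection{Normal forms}

The \emph{normal form} of a word is the lexicographically least word in its class. This is the result of reducing the corresponding monomial by a lexicographic Gr\"obner basis. Recall that $\FPP$ is the class of functions computable in polynomial time with a $\PSPACE$ oracle. A many-one reduction between functions makes one call to the target function, with polynomial-time processing before and after it.

\begin{theorem}
\label{thm:normal}
Computing the normal form of a word, in a given homogeneous presentation with three generators, is complete for $\FPP$ under many-one reductions.
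\end{theorem}

\begin{proof}
The normal form can be found by binary search, using a $\PSPACE$ oracle to ask whether the class contains a word that is lexicographically below a given bound. For hardness, we use the following result of Eppstein~\cite{Eppstein}. Given a circuit $C$ of reversible logic gates of bounded arity, an input $\sigma$, and a binary number $n$, computing the $n$th iterate $C^n(\sigma)$ is complete for $\FPP$ under many-one reductions.

Let $C$ have $w$ wires and $g$ logic gates, applied in sequence. Form a bit-testing machine with states $q_0,\dots,q_g,f$, and with $2^\ell\ge(n+1)2^w$. The low $w$ bits of its counter hold the wires, and the remaining bits hold a number of iterations. For the $i$th logic gate and each pattern of its inputs, include an instruction from $q_{i-1}$ to $q_i$ that tests for the pattern and replaces it by the corresponding outputs. Include an instruction from $q_g$ to $q_0$ that subtracts $2^w$, and an instruction from $q_0$ to $f$ that tests that all bits other than the low $w$ bits are zero.

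Define the \emph{value} of $(q_i,j2^w+\tau)$, for $0\le\tau<2^w$, by applying logic gates $i+1,\dots,g$ to $\tau$ and then applying $C^{j-1}$. This makes sense for $j=0$ because $C$ is invertible. Define the value of $(f,c)$ to be $c$. Every edge preserves values. The vertex $(q_0,n2^w+\sigma)$ is connected to $(f,C^n(\sigma))$, and hence to no other vertex in state $f$.

Apply Lemma~\ref{lem:machine} and then Lemma~\ref{lem:states}, numbering $f$ as state $0$. In the class of the word representing $(q_0,n2^w+\sigma)$, exactly one word comes from state $f$. Its first coordinate is $C^n(\sigma)<L$, and all other words of the class have first coordinate at least $L$. So $C^n(\sigma)$ is the first coordinate of the normal form.
\end{proof}

\section{Walks in a triangle}

We say that a coordinate is \emph{shared} in a presentation if it is positive on both sides of some relation. A shared coordinate acts as a catalyst: the relation requires more copies of the generator than it consumes. If no coordinate is shared, then a relation $u\lra v$ simply joins $p$ to $p+v-u$ whenever both vectors are non-negative. The homogeneous word problem then takes the following form.

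\begin{definition}
The input to the \emph{triangle walk problem} is a number $n$, two points of $\Delta_n$, and a finite set $S\subset\Z^3$ of vectors of degree zero, with $S=-S$. The question is whether one point can be reached from the other by steps in $S$, with every intermediate point in $\Delta_n$.
\end{definition}

We remove shared coordinates one at a time. To do so, we move the whole problem into one corner of a larger triangle. Each relation is replaced by a jump to a private region on the opposite side, followed by a jump back. In that region, the boundary of the large triangle enforces the condition that was enforced by the catalyst.

\begin{lemma}
\label{lem:unshare}
Given a homogeneous presentation $\mathcal P$ with three generators, a number $n\ge1$, and a coordinate $i$, we can construct in polynomial time a number $L$ and a homogeneous presentation $\mathcal P'$ with the following properties.
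\begin{enumerate}
\item Two points $p,p'\in\Delta_n$ are connected in $\mathcal P$ if and only if $p+Le_i$ and $p'+Le_i$ are connected in $\mathcal P'$.
\item Coordinate $i$ is not shared in $\mathcal P'$, and neither is any coordinate that is not shared in $\mathcal P$.
\item Property 1 remains true if we add to $\mathcal P'$ images of its relations under permutations of the coordinates that move $i$.
\item If $\mathcal P$ is invariant under exchanging the two coordinates other than $i$, then so is $\mathcal P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, let $i=1$. Discard the relations of degree greater than $n$, which give no edges in $\Delta_n$, and number the rest from $1$ to $m$. Let
\[
K=2n+1,\qquad L=(m+1)K+n,\qquad B_j=\bigl(0,\,jK,\,(m+1-j)K\bigr).
\]
Let $R_0=Le_1+\Delta_n$, and let $R_j=B_j+\Delta_{2n}$ for $1\le j\le m$. These are the sets of points of $\Delta_{n+L}$ that are at least $Le_1$ and at least $B_j$, respectively. They are pairwise disjoint, because the second coordinate of a point of $R_j$ lies in the range $[jK,(j+1)K)$, for every $j\ge0$.

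Let the $j$th relation be $u\lra v$, and define
\begin{align*}
\bar u&=\bigl(0,\ \max(u_2-v_2,0),\ \max(u_3-v_3,0)\bigr),\\
\bar v&=\bigl(0,\ \max(v_2-u_2,0),\ \max(v_3-u_3,0)\bigr).
\end{align*}
These vectors have disjoint supports. The number $\sigma=n+\size{u}-\size{\bar u}-\size{\bar v}$ is non-negative, because $\size{\bar u}\le\size{u}$ and $\size{\bar v}\le n$. Let $W$ be either $B_j+\sigma e_2$ or $B_j+\sigma e_3$; the choice will matter only for Property~4. Include in $\mathcal P'$ the two relations
\[
Le_1+u-\bar u\ \lra\ W+\bar v,\qquad\qquad Le_1+v-\bar v\ \lra\ W+\bar u.
\]
They are homogeneous, since $\size{W}=L+\size{u}-\size{\bar u}-\size{\bar v}$. Their right sides have first coordinate zero. The other two coordinates of their left sides are $\min(u_2,v_2)$ and $\min(u_3,v_3)$. This proves Property~2.

Within $\Delta_{n+L}$, every edge given by these two relations joins $R_0$ to $R_j$. A point of $R_j$ is therefore incident to at most two edges, one from each of these relations. It has both edges exactly when it is at least $W+\bar u$ and at least $W+\bar v$. By the disjointness of the supports, this means that it has the form $W+\bar u+\bar v+w$ with $w\in\N^3$. Its two neighbors are then $Le_1+u+w$ and $Le_1+v+w$. Thus the two-edge paths through $R_j$ correspond exactly to the edges of $u\lra v$ in $\Delta_n$, and the remaining points of $R_j$ are leaves or isolated. This proves Property~1.

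For Property~3, consider the image of a relation of $\mathcal P'$ under a permutation that moves the first coordinate. One of its sides has second or third coordinate at least $L$. Its other side has two coordinates that are at least $K$, one of them being the first. In a point of $R_0$, the second and third coordinates are both less than $K$. In a point of $R_j$ with $j\ge1$, the first coordinate is less than $K$, and the others are at most $mK+2n<L$. So the added relation gives no edge at any point of $R_0\cup\dots\cup R_m$, and this set is closed under the edges of $\mathcal P'$.

For Property~4, suppose that $\mathcal P$ is invariant under the exchange. Follow the list of relations by the list of their images in reverse order. Then $m$ is even, and the exchange swaps relation $j$ with relation $m+1-j$, just as it swaps $B_j$ with $B_{m+1-j}$. Choosing $W=B_j+\sigma e_2$ for $j\le m/2$, and $W=B_j+\sigma e_3$ for $j>m/2$, makes the whole construction invariant.
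\end{proof}

\begin{theorem}
\label{thm:walk}
The triangle walk problem is $\PSPACE$-complete, even when the set of steps is invariant under all permutations of the three coordinates.
\end{theorem}

\begin{proof}
A walk can be guessed in polynomial space. For hardness, start with a homogeneous three-generator instance of the word problem from Theorem~\ref{thm:word}, whose two words have the same degree. Apply Lemma~\ref{lem:unshare} with $i=3$, and then with $i=2$. Using Property~3, add the images of all relations under the exchange of coordinates $2$ and $3$. The resulting presentation is invariant under this exchange, and neither of these coordinates is shared in it.

Apply the lemma once more with $i=1$. Now no coordinate is shared, and by Property~4 the presentation is still invariant under the exchange. Using Property~3 again, add the images of all relations under the four permutations that move coordinate $1$. This gives an equivalent instance that is invariant under all six permutations and has no shared coordinate. Let $S$ consist of the vectors $\pm(v-u)$ for its relations $u\lra v$.
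\end{proof}

A $k$-dimensional \emph{vector addition system with states} has transitions $(q,s,q')$ with $s\in\Z^k$, each leading from $(q,p)$ to $(q',p+s)$ when both $p$ and $p+s$ are in $\N^k$. It is \emph{bidirected} if each transition $(q,s,q')$ is accompanied by $(q',-s,q)$.

\begin{corollary}
\label{cor:all}
For every fixed $k\ge3$, the following problems are $\PSPACE$-complete:
\begin{itemize}
\item reachability in $k$-dimensional bidirected vector addition systems, with any number of states or with only one;
\item for any fixed field $\F$, membership of a difference of two monomials in an ideal of $\F[X_1,\dots,X_k]$ generated by homogeneous differences of monomials.
\end{itemize}
\end{corollary}

\begin{proof}
The triangle walk problem is a special case of the first problem, with one state. For the upper bound, number the states within $\{0,\dots,r\}$, where $r\ge1$, and write each update as $s=s^+-s^-$, the difference of its positive and negative parts. Replace the transition $(q,s,q')$ by the relation $(s^-,q,r-q)\lra(s^+,q',r-q')$ on $k+2$ generators, and apply Observation~\ref{obs:upper}. The second problem is a restatement of Theorem~\ref{thm:word}, by Observation~\ref{obs:ideal}.
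\end{proof}

\section{Syzygies}

Threshold gates also have an algebraic consequence that needs no complexity-theoretic assumption. A \emph{syzygy} of polynomials $g_1,\dots,g_m$ is a tuple of polynomials $(h_1,\dots,h_m)$ with $\sum h_ig_i=0$. For $m$ nonzero forms in two variables, the syzygies form a free module of rank $m-1$, by Hilbert's syzygy theorem. For $m\ge3$ monomials in three variables, planarity implies that they are generated by at most $3m-6$ elements~\cite[Chapter 3]{MS}. No polynomial bound holds for binomials in three variables.

\begin{theorem}
\label{thm:syz}
For every field $\F$ and every $t\ge2$, there are $O(\log t)$ homogeneous differences of monomials in $\F[X_1,X_2,X_3]$ whose module of syzygies cannot be generated by fewer than $\binom{t+2}{2}$ elements.
\end{theorem}

\begin{proof}
Take the $(1,t)$-gate of Theorem~\ref{thm:gate}, with terminals $s$ and $f$ and with non-negative weights. Apply Lemma~\ref{lem:states} with $L=h(s)+t+1$. Let $g_1,\dots,g_m$ be the differences of monomials given by the resulting relations, let $I$ be the ideal that they generate, and let $g=X^{w_s}-X^{w_f}$. All of these polynomials are homogeneous.

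Consider the homogeneous ideal $J=\{F : Fg\in I\}$. If $\size{p}=t$, then $w_s+p$ and $w_f+p$ are in the same class, so $X^p\in J$ by Observation~\ref{obs:ideal}. The words $w_s+p$ and $w_f+p$, over all $p$ with $\size{p}<t$, lie in pairwise distinct classes. By the same observation, $J$ contains no nonzero polynomial of degree less than $t$. Hence $J=(X_1,X_2,X_3)^t$, an ideal that needs $\binom{t+2}{2}$ generators. Projection onto the last coordinate maps the module of syzygies of $g_1,\dots,g_m,g$ onto $J$, so this module needs at least as many generators.
\end{proof}

Replacing these polynomials by a minimal generating set for their ideal removes only a free summand of rank $O(\log t)$ from the module of syzygies. The number of minimal syzygies of the ideal is therefore also exponential in its number of generators.

\section{Conclusions}

We have reduced from six to three the number of generators known to make the word problem for commutative semigroups $\PSPACE$-complete. For homogeneous presentations this is the least possible number, unless $\mathsf{P}=\PSPACE$: undirected connectivity under translations is easy in an interval and hard in a triangle. The hardness survives the removal of states and catalysts and the imposition of full symmetry. All of our lower bounds come from one construction, a threshold test on three counters whose size is logarithmic in its threshold.

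The number of relations in our presentations grows with the length of the simulated tape, because each round of the threshold construction works at a different scale. It would be interesting to know whether the problem remains hard for three generators and a fixed number of relations.

\begin{thebibliography}{99}

\bibitem{AHT}
I. Agol, J. Hass, and W. Thurston.
The computational complexity of knot genus and spanning area.
\emph{Transactions of the American Mathematical Society} 358(9):3821--3850, 2006.

\bibitem{CLM}
E. Cardoza, R. Lipton, and A. R. Meyer.
Exponential space complete problems for Petri nets and commutative semigroups.
In \emph{Proc.\ 8th ACM Symposium on Theory of Computing}, pages 50--54, 1976.

\bibitem{Chen}
W. Chen, B. Fu, Y. Fu, et al.
Reachability with one bounded counter is PSPACE-complete with one state.
Preprint, arXiv:2612.41091.

\bibitem{DS}
P. Diaconis and B. Sturmfels.
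Algebraic algorithms for sampling from conditional distributions.
\emph{Annals of Statistics} 26(1):363--397, 1998.

\bibitem{ES}
D. Eisenbud and B. Sturmfels.
Binomial ideals.
\emph{Duke Mathematical Journal} 84(1):1--45, 1996.

\bibitem{Eppstein}
D. Eppstein.
The complexity of iterated reversible computation.
\emph{TheoretiCS} 2, article 10, 2023.

\bibitem{FJ}
J. Fearnley and M. Jurdzi\'nski.
Reachability in two-clock timed automata is PSPACE-complete.
\emph{Information and Computation} 243:26--36, 2015.

\bibitem{Ganardi}
M. Ganardi, R. Majumdar, A. Pavlogiannis, L. Sch\"utze, and G. Zetzsche.
Reachability in bidirected pushdown VASS.
In \emph{Proc.\ 49th International Colloquium on Automata, Languages, and Programming}, 2022. arXiv:2204.11799.

\bibitem{HP}
J. Hopcroft and J.-J. Pansiot.
On the reachability problem for 5-dimensional vector addition systems.
\emph{Theoretical Computer Science} 8(2):135--159, 1979.

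\bibitem{Huynh}
D. T. Huynh.
Complexity of the word problem for commutative semigroups of fixed dimension.
\emph{Acta Informatica} 22(4):421--432, 1985.

\bibitem{KL}
\L. Kami\'nski and S. Lasota.
Reachability in 3-VAS.
Preprint, arXiv:2608.04786, 2026.

\bibitem{LP}
H. R. Lewis and C. H. Papadimitriou.
Symmetric space-bounded computation.
\emph{Theoretical Computer Science} 19(2):161--187, 1982.

\bibitem{MM}
E. W. Mayr and A. R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals.
\emph{Advances in Mathematics} 46(3):305--329, 1982.

\bibitem{MS}
E. Miller and B. Sturmfels.
\emph{Combinatorial Commutative Algebra}.
Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{Savitch}
W. J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences} 4(2):177--192, 1970.

\end{thebibliography}
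\end{document}
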